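\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\digr{{\mathcal G}}
\def\crit{{\mathcal G}^c}
\def\Rpnn{{\mathbb R}_+^{n\times n}}
\def\Zz{{\mathbb Z}}
\def\wiel{\operatorname{Wi}}
\def\rk{\operatorname{rk}}
\def\val{\operatorname{val}}
\def\csr{T_{\mathrm{CSR}}}

\title{Bounds on the Index of Convergence of Weighted Digraphs\\ in Terms of the Tropical Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The critical rows and columns of max-algebraic matrix powers become periodic after a transient that is known to be bounded in terms of the dimension, or of the factor rank. We bound it in terms of the tropical rank $r$, which never exceeds the factor rank and can equal $2$ while the factor rank is arbitrarily large. The factor rank bounds of Wielandt and Schwarz type hold unchanged; in particular, the transient is at most $(r-1)^2+2$. Those of Dulmage-Mendelsohn and Kim type fail as they stand, but hold with a larger additive constant. We also extend all four bounds to the threshold of the weak CSR expansion, which concerns every entry of the powers, and show that the resulting bounds are attained.
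\end{abstract}

\section{Introduction}

We show that the classical bounds on the index of convergence of a digraph, and their extensions to weighted digraphs, are governed by the tropical rank of the associated matrix.

The bounds in question are those of Wielandt~\cite{Wie}, Dulmage and Mendelsohn~\cite{DM}, Schwarz~\cite{Sch} and Kim~\cite{Kim}. Kim~\cite{Kim} and Gregory, Kirkland and Pullman~\cite{GKP} found versions in which the Boolean rank replaces the number of nodes. Merlet, Nowak, Schneider and Sergeev~\cite{MNSS} carried all of these over to the critical rows and columns of max-algebraic powers, with the factor rank in the role of the Boolean rank. Merlet, Nowak and Sergeev~\cite{MNS} then proved the first two bounds for the threshold of the weak CSR expansion, and studied the cases of equality in~\cite{MNS2}. The strongest results on that threshold known to us are due to Kennedy-Cochran-Patrick, Merlet, Nowak and Sergeev~\cite{KMNS}, who obtained all four bounds in terms of the factor rank.

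The rank bounds of~\cite{MNSS,KMNS} are proved by passing from $A=U\otimes V$ to the smaller matrix $V\otimes U$. The tropical rank is the smallest of the usual ranks in max algebra~\cite{AGG,DSS}, and it supplies no such factorization. Izhakian and Merlet~\cite{IM} showed that it bounds the factor rank of high powers of $A$, but their threshold depends on the dimension. We work instead with walks, using singular submatrices to reroute them.

The results are stated in Main Theorems~\ref{t:rows} and~\ref{t:csr} and proved in Sections~\ref{s:kim}--\ref{s:schwarz}. Section~\ref{s:sharp} contains the extremal examples.

\section{Preliminaries and Statement of Results}

\subsection{Weighted Digraphs and Transients}

We use the notation of~\cite{MNSS}. Matrices are nonnegative and are multiplied by the rule $(A\otimes B)_{i,j}=\max_l a_{i,l}b_{l,j}$; the symbol $\oplus$ stands for the entrywise maximum. The digraph $\digr(A)$ of $A\in\Rpnn$ has an edge $(i,j)$ of weight $a_{i,j}$ whenever $a_{i,j}>0$. A walk $W$ has a length $\ell(W)$ and a weight $p(W)$, the product of its edge weights. The entry $a^{(t)}_{i,j}$ of $A^{\otimes t}$ is the greatest weight of a walk of length $t$ from $i$ to $j$, and is $0$ if there is none.

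We assume that $\digr(A)$ has a cycle, and we divide $A$ by its maximum cycle geometric mean, so that this mean is $1$. The cycles of weight $1$, and their nodes and edges, are {\em critical}; they form the critical graph $\crit(A)$. For a strongly connected component $H$ of $\crit(A)$, the girth $g(H)$ is the minimum, and the cyclicity $\gamma(H)$ the greatest common divisor, of its cycle lengths. We put $\wiel(1)=0$ and $\wiel(m)=(m-1)^2+1$ for $m\ge2$.

\begin{definition}[Row transient]
For a critical node $k$, let $T_k=T_k(A)$ be the least $t\ge0$ such that the $k$th rows of $A^{\otimes t}$ and $A^{\otimes t'}$ coincide for some $t'>t$.
\end{definition}

\begin{definition}[Weak CSR threshold]
Let $\gamma$ be the least common multiple of the numbers $\gamma(H)$. Let $(CS^tR)_{i,j}$ be the greatest weight of a walk from $i$ to $j$ that visits a critical node and has length congruent to $t$ modulo $\gamma$ (or $0$ if there is none). Let $B$ be obtained from $A$ by setting the critical rows and columns to zero. Then $\csr(A)$ is the least $T\ge1$ such that
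\begin{equation}\label{e:csr}
A^{\otimes t}=CS^tR\oplus B^{\otimes t}\qquad\text{for all }t\ge T.
\end{equation}
\end{definition}

This description of $CS^tR$ agrees with the algebraic one, see~\cite[Theorem 3.3]{SS}. Our $\csr(A)$ is the threshold of the Nachtigall scheme in~\cite{MNS,KMNS}. Splitting walks according to whether they visit a critical node, we see that the equality in~\eqref{e:csr} holds at $t$ if and only if $A^{\otimes t}\ge CS^tR$.

\begin{definition}[Cyclic matrices]
We call $A$ {\em $d$-cyclic} if the nodes are partitioned into classes $N_c$, $c\in\Zz_d$, such that every edge leaving $N_c$ enters $N_{c+1}$. Such an edge is said to be of class $c$, and $A_c$ denotes the block of $A$ on $N_c\times N_{c+1}$.
\end{definition}

Every matrix is $1$-cyclic, and an irreducible matrix whose digraph has cyclicity $d$ is $d$-cyclic.

\subsection{Ranks and Main Results}

\begin{definition}[Tropical rank and factor rank]
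A square matrix $M$ is {\em nonsingular} if the maximum of $\prod_s m_{s,\pi(s)}$ over all permutations $\pi$ is positive and is attained exactly once. The {\em tropical rank} $\rk(A)$ is the largest order of a nonsingular submatrix of $A$. The {\em factor rank} is the least $f$ such that $A=U\otimes V$ for some $U$ with $f$ columns.
\end{definition}

The tropical rank is at most the factor rank, and the gap is unbounded. For instance, for $n\ge3$, the $n\times n$ matrix with zeros on the diagonal and ones elsewhere has tropical rank $2$ and factor rank at least $\log_2n$. The following is what was known.

\begin{theorem}[{\cite[Main Theorem 2]{MNSS}, \cite[Theorem 3.4]{KMNS}}]\label{t:known}
Let $A$ be irreducible with factor rank $f$, and let $\digr(A)$ have cyclicity $d$. The numbers
\[
\wiel(f)+1,\quad (f-2)g+f+1,\quad d\wiel\Big(\Big\lfloor\frac fd\Big\rfloor\Big)+(f\bmod d)+1,\quad \Big(\Big\lfloor\frac fd\Big\rfloor-2\Big)g+f+1
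\]
bound $T_k$ for $k\in H$ when $g=g(H)$, and they bound $\csr(A)$ when $g=\max_Hg(H)$.
\end{theorem}

For $T_k$, the second and fourth bounds are refined in~\cite{MNSS} when $H$ is small; the parameter $h$ below serves the same purpose. For a $d$-cyclic matrix $A$ we write throughout
\[
r=\rk(A),\qquad \rho=\Big\lfloor\frac rd\Big\rfloor,\qquad e=r\bmod d,\qquad
\kappa=\begin{cases}2&\text{if }e\le d-2,\\ d+1&\text{if }e=d-1.\end{cases}
\]
Note that $\kappa=2$ when $d=1$.

\begin{maintheorem}\label{t:rows}
Let $A\in\Rpnn$ be $d$-cyclic, not necessarily irreducible, with tropical rank $r$. Let $k$ lie in a component $H$ of $\crit(A)$ of girth $g$. Let $h-g$ be the distance in $H$ from $k$ to the nearest cycle of length $g$, so that $h\le|H|$. Then $T_k$ is at most each of the following:
\begin{itemize}
\item[\rm(i)] (Wielandt bound) $\wiel(r)+1$;
\item[\rm(ii)] (Dulmage-Mendelsohn bound) $(r-2)g+\min(r+2,\,h+1)$;
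\item[\rm(iii)] (Schwarz bound) $d\wiel(\rho)+e+1$;
\item[\rm(iv)] (Kim bound) $(\rho-2)g+\min(r+\kappa,\,h+e+1)$.
\end{itemize}
\end{maintheorem}

Transposition gives the corresponding statement for critical columns.

\begin{maintheorem}\label{t:csr}
Let $A\in\Rpnn$ be $d$-cyclic, not necessarily irreducible, with tropical rank $r$, and let $g=\max_Hg(H)$. Then $\csr(A)$ is at most each of the following:
\begin{itemize}
\item[\rm(i)] (Wielandt bound) $\wiel(r)+2$;
\item[\rm(ii)] (Dulmage-Mendelsohn bound) $(r-2)g+r+2$;
\item[\rm(iii)] (Schwarz bound) $d\wiel(\rho)+e+\kappa$;
\item[\rm(iv)] (Kim bound) $(\rho-2)g+r+\kappa$.
\end{itemize}
\end{maintheorem}

\begin{remark}
In both theorems, (i) and (ii) are the case $d=1$ of (iii) and (iv). Whenever $r<f$, each bound is at most its counterpart in Theorem~\ref{t:known}. The larger additive constants are unavoidable. We show in Section~\ref{s:sharp} that, for $r\ge2d$, both Schwarz bounds are attained, and so is Main Theorem~\ref{t:csr}(iv) whenever $g/d$ is less than $\rho$ and coprime to it. We also show that for no $d$ can $r+\kappa$ be lowered in Main Theorem~\ref{t:rows}(iv) as stated.
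\end{remark}

The results say something about ordinary matrix powers too. Shen~\cite{Shen} proved that the exponent of a primitive matrix is at most $(m-1)^2+1$, where $m$ is the degree of the minimal polynomial. This gives $\varrho^2+1$ for a matrix of ordinary rank $\varrho$. We obtain the best possible bound in terms of $\varrho$.

\begin{corollary}\label{c:real}
A primitive nonnegative matrix of ordinary rank $\varrho\ge2$ has exponent at most $(\varrho-1)^2+2$.
\end{corollary}
\begin{proof}
Let $A$ be the $0$-$1$ pattern of the matrix. A nonsingular submatrix of $A$ corresponds to a minor with exactly one nonzero term, so $\rk(A)\le\varrho$. All nodes are critical, and Main Theorem~\ref{t:rows}(i) applies.
\end{proof}

\subsection{Visualization and First Reductions}

A diagonal similarity scaling changes neither the ranks nor the transients. We may therefore assume that $A$ is {\em visualized}: all entries are at most $1$, and critical edges have weight $1$ (see~\cite{SSB}). We will use the following inequality~\cite[Lemma 3.3]{MNSS}:
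\begin{equation}\label{e:transfer}
T_k\le T_l+\delta\qquad\text{if a walk of $\delta$ critical edges leads from $k$ to $l$.}
\end{equation}

\begin{lemma}\label{l:pump}
Let $k$ lie on a critical cycle of length $\ell$. Then $T_k\le t$ if and only if $a^{(t)}_{k,j}\ge p(W)$ for all $j$ and all walks $W$ from $k$ to $j$ with $\ell(W)\equiv t\pmod\ell$.
\end{lemma}
\begin{proof}
We have $a^{(s+\ell)}_{k,j}\ge a^{(s)}_{k,j}$ for all $s$. If $T_k\le t$, then the nondecreasing sequence $(a^{(t+x\ell)}_{k,j})_{x\ge0}$ is periodic, hence constant. Conversely, the condition makes the $k$th rows of $A^{\otimes t}$ and $A^{\otimes(t+\ell)}$ equal.
\end{proof}

For a component $H$ of $\crit(A)$, let $\Theta(H)$ be the least $T\ge1$ such that $a^{(t)}_{i,j}\ge p(W)$ for all $t\ge T$, all $i,j$, and all walks $W$ from $i$ to $j$ that meet $H$ and satisfy $\ell(W)\equiv t\pmod{\gamma(H)}$. Then
\begin{equation}\label{e:theta}
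T_k\le\Theta(H)\ \text{ for }k\in H,\qquad\qquad \csr(A)\le\max_H\Theta(H).
\end{equation}
Let $Z$ be a cycle of $H$. Through each node of $H$ there are closed walks in $H$ that meet $Z$ and have as length any large multiple of $\gamma(H)$. By inserting one of them, we may assume in the definition of $\Theta(H)$ that $W$ meets $Z$, is as long as we wish, and satisfies $\ell(W)\equiv t\pmod{\ell(Z)}$. We call this {\em padding}.

Put $r_c=\rk(A_c)$, so that $r=\sum_cr_c$, and call the class $c$ {\em small} if $r_c\le\rho$. As is done with the sizes of the classes in~\cite{SL,MNSS}, we distinguish two cases:
\begin{itemize}
\item[(A)] $r_c\le\rho-1$ for some $c$;
\item[(B)] $r_c\ge\rho$ for all $c$; then at most $e$ classes are not small.
\end{itemize}

Finally, we recall two known facts; for the first, see~\cite{AGG}. A multiset of integers is {\em zero-sum free modulo $q$} if no nonempty submultiset has a sum divisible by $q$.

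\begin{lemma}\label{l:product}
We have $\rk(U\otimes V)\le\rk(U)$.
\end{lemma}
\begin{proof}
Index a nonsingular submatrix $M$ of $U\otimes V$ so that the identity is its optimal permutation, and write $m_{s,s}=u_{s,b(s)}v_{b(s),s}$. For $\pi\ne\mathrm{id}$ we have $\prod_su_{s,b(\pi(s))}\prod_sv_{b(s),s}\le\prod_sm_{s,\pi(s)}<\prod_sm_{s,s}$. Hence the matrix $(u_{s,b(s')})$ is nonsingular.
\end{proof}

\begin{lemma}\label{l:zs}
A zero-sum free multiset modulo $q\ge2$ has at most $q-1$ elements. If it has $q-1$ elements, they are all congruent to the same unit modulo $q$.
\end{lemma}
\begin{proof}
In any ordering, the partial sums are distinct and nonzero modulo $q$. If there are $q-1$ of them, they exhaust the nonzero residues. Exchanging the first two terms affects only the first partial sum, so these terms are congruent. The common residue has order $q$.
\end{proof}

\section{Proof of the Dulmage-Mendelsohn and Kim Bounds}\label{s:kim}

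As in~\cite{HA,MNS}, we shorten a walk while preserving its length modulo that of a critical cycle. A walk may be long and repeat no node, so we cannot rely on removing cycles. We use shortcuts instead.

\subsection{Shortcuts}

The {\em positions} of a walk $W=(i_0,\dots,i_L)$ are $1,\dots,L$. Position $s$ stands for the edge $(i_{s-1},i_s)$ and has the class of that edge. A pair of positions $s<s'$ is a {\em shortcut} if $a_{i_{s-1},i_{s'}}\ge p(i_{s-1},i_s,\dots,i_{s'})$. In that case $s\equiv s'\pmod d$. {\em Taking} the shortcut means deleting the nodes $i_s,\dots,i_{s'-1}$; this shortens $W$ by $s'-s$ and does not decrease its weight. Shortcuts whose closed intervals $[s,s']$ are pairwise disjoint can be taken simultaneously. A set of positions is {\em free} if no two of its elements form a shortcut.

The next lemma rests on the standard link between nonsingularity and diagonal dominance after scaling, see~\cite{But}.

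\begin{lemma}\label{l:free}
For a free set $X$, the matrix $(a_{i_{s-1},i_{s'}})_{s,s'\in X}$ is nonsingular. Hence a free set of positions of class $c$ has at most $r_c$ elements.
\end{lemma}
\begin{proof}
Let $p_s=p(i_0,\dots,i_s)$, and scale the matrix to $m_{s,s'}=p_{s-1}a_{i_{s-1},i_{s'}}/p_{s'}$. Then $m_{s,s}=1$, and $m_{s,s'}<1$ for $s<s'$. For $s>s'$, the entry is zero or the weight of the closed walk $(i_{s'},\dots,i_{s-1},i_{s'})$, so it is at most $1$. Every permutation other than the identity uses an entry above the diagonal. Finally, a nonsingular matrix has no repeated rows or columns, so ours is a submatrix of $A$.
\end{proof}

\begin{lemma}\label{l:cycle}
A shortest critical cycle $Z$ through a node $k$, read as a walk starting at $k$, has no shortcut. In particular, $\ell(Z)/d\le r_c$ for every $c$, and $\ell(Z)\le d\rho$.
\end{lemma}
\begin{proof}
A shortcut would give a shorter nonempty closed walk through $k$ of weight at least $1$, and such a walk is composed of critical cycles.
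\end{proof}

We can now give the tropical rank version of a bound of Nachtigall~\cite{Nacht}.

\begin{lemma}\label{l:nacht}
If $k$ lies on a critical cycle of length $\ell$, then $T_k\le(\rho-1)\ell+e+1$.
\end{lemma}
\begin{proof}
Let $t=(\rho-1)\ell+e+1$, and let $W$ be a walk from $k$ to $j$ with $\ell(W)\equiv t\pmod\ell$. Take shortcuts with $\ell\mid s'-s$ until none is left, and let $L$ be the final length. Each residue class of positions modulo $\ell$ is now free, so there are at most $r_c\ell/d$ positions of class $c$. In case~(A) this gives $L\le(\rho-1)\ell+d-1<\rho\ell$. In case~(B), any $e+1$ consecutive positions include one of a small class, so $L\le\rho\ell+e$. Thus $L<t+\ell$, and hence $L\le t$. Inserting copies of the critical cycle gives $a^{(t)}_{k,j}\ge p(W)$, and Lemma~\ref{l:pump} applies.
\end{proof}

\subsection{A Lemma on Intervals}

If a walk has to meet a critical cycle somewhere in its interior, shortcuts can be taken only on either side of the meeting point. The next lemma shows that this costs just one more free set.

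\begin{lemma}\label{l:intervals}
Let $1\le q\le\mu$, and let $X_1,X_2$ be finite sets of integers, with $X_1$ entirely to the left of $X_2$. Suppose we are given a family of intervals $[s,s']$, $s<s'$, each with both ends in $X_1$ or both ends in $X_2$. Call a set of pairwise disjoint intervals of the family a {\em packing}, and call a set of points free if it does not contain both ends of any interval of the family. Assume that
\begin{itemize}
\item[\rm(a)] no nonempty packing has total length divisible by $q$;
\item[\rm(b)] every free subset of $X_1$ or of $X_2$ has at most $\mu$ elements.
\end{itemize}
Then $|X_1|+|X_2|\le(q+1)\mu$.
\end{lemma}
\begin{proof}
In each $X_i$ choose intervals greedily: among those lying strictly to the right of all earlier choices, take one with the least right end. Suppose this yields $\nu_i$ {\em greedy} intervals. Deleting their right ends cuts $X_i$ into $\nu_i+1$ free sets, so $|X_i|\le(\nu_i+1)\mu+\nu_i$. This settles the case $q=1$, where $\nu_1=\nu_2=0$. If $\nu_1+\nu_2\le q-2$, it gives $|X_1|+|X_2|\le q\mu+q-2\le(q+1)\mu$.

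By Lemma~\ref{l:zs}, we are left with the case where $\nu_1+\nu_2=q-1\ge1$ and all greedy intervals have length congruent to one unit $\sigma$ modulo $q$. Fix $X=X_i$ and $\nu=\nu_i$. It suffices to partition $X$ into $\nu+1$ free sets.

For a packing $F$ in $X$, let $\val(F)\in\{0,\dots,q-1\}$ be $\sigma^{-1}$ times its total length, reduced modulo $q$. We may add to $F$ up to $q-1-\nu$ greedy intervals from the other set, so (a) gives
\begin{equation}\label{e:val}
1\le\val(F)\le\nu\qquad\text{if }F\ne\emptyset.
\end{equation}
Moreover, $F$ meets at least $\val(F)$ greedy intervals of $X$. Otherwise we could add $\nu+1-\val(F)$ of them to $F$, contradicting~\eqref{e:val}.

For an integer $s$, let $b(s)$ be the greatest value of a packing in $X$ whose intervals all end at or before $s$. Then $b$ is nondecreasing, with values in $\{0,\dots,\nu\}$. We claim that every interval $I=[s,s']$ in $X$, of value $v$, satisfies
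\begin{equation}\label{e:level}
b(s-1)+v\le b(s').
\end{equation}
Let $F$ attain $b(s-1)$. A greedy interval meeting both $F$ and $I$ contains $s-\frac12$, so there is at most one. Hence $b(s-1)+v\le\nu+1\le q$. By~\eqref{e:val}, this sum equals $\val(F\cup\{I\})$, which proves~\eqref{e:level}.

There are at most $\nu$ pairs $(s,y)$ with $s\in X$ and $b(s-1)<y\le b(s)$. Choose a set $Y\subseteq\Zz_q$ of exactly $\nu+1$ elements that contains $y-\sigma^{-1}s$ for all these pairs. There is a map $\phi\colon\Zz_q\to\Zz_{\nu+1}$ such that $\phi(x)-\phi(x-1)$ is $1$ for $x\in Y$ and $0$ otherwise. Put
\[
\chi(s,y)=y-\phi(y-\sigma^{-1}s)\in\Zz_{\nu+1}.
\]
By the choice of $Y$, we have $\chi(s,b(s-1))=\chi(s,b(s))$, and we give $s$ this color.

Consider an interval $[s,s']$ of value $v$, and let $\Delta=b(s')-b(s-1)$. In passing from $\chi(s,b(s-1))$ to $\chi(s',b(s'))$, the argument of $\phi$ advances by $\Delta-v$, which is nonnegative by~\eqref{e:level}. So $\phi$ advances by an integer between $0$ and $\Delta-v$. The colors of $s$ and $s'$ thus differ by an integer in $[v,\Delta]\subseteq[1,\nu]$. They are distinct, and each color class is free.
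\end{proof}

\subsection{Walks Through a Critical Cycle}

\begin{proposition}\label{p:kim}
If $H$ has girth $g$, then $\Theta(H)\le(\rho-2)g+r+\kappa$.
\end{proposition}
\begin{proof}
Let $Z$ be a cycle of $H$ of length $g=dq$, and let $W$ and $t$ be as in the definition of $\Theta(H)$. Consider the walks with the same ends as $W$ that meet $Z$, have weight at least $p(W)$, and have length congruent to $t$ modulo $g$. They exist by padding. Choose such a walk $V$ with least length $L$ and, subject to that, with least time $m$ of first visit to $Z$. Put $K=\rho(q+1)-q$. It suffices to prove
\begin{equation}\label{e:L}
L\le dK+e+\kappa-1=(\rho-1)g+r+\kappa-1,
\end{equation}
because then $t\ge(\rho-2)g+r+\kappa$ implies $L\le t$, and we can insert copies of $Z$ into $V$.

Insert one copy of $Z$ into $V$ at time $m$, obtaining $V^+=(i_0,\dots,i_{L+g})$. Put
\[
P_1=\{1,\dots,m+g\}\setminus\{m\},\qquad P_2=\{m+g+1,\dots,L+g\}.
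\]
Suppose that a nonempty family of disjoint shortcuts of $V^+$, each with both ends in $P_1$ or both in $P_2$, has total length divisible by $g$. If all of them lie in $P_2$, they can be taken in $V$, contradicting the choice of $L$. Otherwise one of them starts at a position $s<m$, since $Z$ has no shortcut by Lemma~\ref{l:cycle}. Take them all in $V^+$. The resulting walk has length at most $L$, and it meets $Z$ before time $m$. Indeed, either $i_m$ survives and is reached earlier, or a shortcut with $s<m<s'\le m+g$ reaches $i_{s'}\in Z$ by time $s$. This contradicts the choice of $V$.

The positions of a fixed class $c$ form an arithmetic progression with difference $d$. Renumber them consecutively and apply Lemma~\ref{l:intervals} to those in $P_1$ and $P_2$, with $\mu=r_c$. Condition~(a) was just verified, (b) is Lemma~\ref{l:free}, and $q\le r_c$ by Lemma~\ref{l:cycle}. The inserted cycle accounts for $q$ positions of class $c$. Hence $V$ has at most $r_c(q+1)-q$ positions of class $c$ other than $m$.

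In case~(A), some class has at most $K-q$ positions in $V$, so $L\le d(K-q)+d-1<dK$. In case~(B), a small class has at most $K$ positions other than $m$. If $e=d-1$, this gives $L\le d(K+1)+d-1$, which is~\eqref{e:L}. If $e\le d-2$ and $L\ge dK+e+2$, then $e+2$ classes have more than $K$ positions. Two of them are small, and one of these two does not contain $m$, a contradiction.
\end{proof}

\begin{proof}[Proof of the Dulmage-Mendelsohn and Kim bounds]
The bound of Proposition~\ref{p:kim} is nondecreasing in $g$ when $\rho\ge2$, and all girths equal $d$ when $\rho=1$. So~\eqref{e:theta} gives Main Theorem~\ref{t:csr}(iv) and the first half of Main Theorem~\ref{t:rows}(iv). Lemma~\ref{l:nacht} and~\eqref{e:transfer} give $T_k\le(\rho-1)g+e+1+(h-g)$, which is the second half. Parts~(ii) follow by taking $d=1$.
\end{proof}

\section{Proof of Wielandt's Bound for Critical Rows}\label{s:wielandt}

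In~\cite{MNSS}, the case of a critical Hamiltonian cycle needs a separate argument. Its counterpart here is a critical cycle whose length equals the rank. Such a cycle may miss most of the nodes, but every edge can be rerouted through it.

\subsection{Rerouting Through a Cycle of Full Rank}

Let $Z$ be a shortest critical cycle through some node. Suppose that $\ell(Z)=d\rho$ and $r_c=\rho$, and let $(u_\alpha,v_\alpha)$, $\alpha\in\Zz_\rho$, be the edges of $Z$ of class $c$. For $u\in N_c$ and $v\in N_{c+1}$, a {\em route} from $u$ to $v$ is a sequence of distinct indices. The empty route has weight $a_{u,v}$, and the route $(\alpha_0,\dots,\alpha_p)$ has weight
\[
a_{u,v_{\alpha_0}}\,a_{u_{\alpha_0},v_{\alpha_1}}\cdots a_{u_{\alpha_{p-1}},v_{\alpha_p}}\,a_{u_{\alpha_p},v}.
\]

\begin{lemma}\label{l:routes}
For every route of positive weight from $u$ to $v$, there is a different route of at least the same weight. Consequently, every edge of class $c$ can be replaced by a walk of no smaller weight whose length is greater than $1$ and congruent to $1$ modulo $\ell(Z)$, and whose inner nodes lie on $Z$.
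\end{lemma}
\begin{proof}
By Lemmas~\ref{l:free} and~\ref{l:cycle}, the identity has weight $1$ in the matrix $(a_{u_\alpha,v_\beta})$, and every other permutation has smaller weight. Border this matrix with row $u$ and column $v$. The result has order $r_c+1$, so it is singular. A permutation of it consists of a route and a permutation of the unused indices, and the latter is the identity whenever the total weight is maximal and positive. So the maximum over routes is attained at least twice.

For the second claim, take a nonempty route of weight at least $a_{u,v}$ and join each $v_{\alpha_i}$ to $u_{\alpha_i}$ by $\ell(Z)-1$ edges of $Z$.
\end{proof}

\subsection{Proof of Main Theorem~\ref{t:rows}(i)}

Take $d=1$. Let $Z$ be a shortest critical cycle through $k$, so that $\ell(Z)\le r$. If $r=1$ or $\ell(Z)\le r-1$, then Lemma~\ref{l:nacht} gives the result. So let $\ell(Z)=r\ge2$, and let $z_0=k,z_1,\dots,z_{r-1}$ be the nodes of $Z$ in order. Indices and congruences are modulo $r$. Put $\omega=\wiel(r)$, and note that $\omega\equiv2$. We apply Lemma~\ref{l:routes} with $(u_\alpha,v_\alpha)=(z_\alpha,z_{\alpha+1})$. Steps 1 and 3 adapt the cycle replacement of Hartmann and Arguelles~\cite{HA}, as used in~\cite[Section 5]{MNSS}.

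\medskip\noindent{\em Step 1: jumps.}
A {\em jump} $J$ from $z_\alpha$ to $z_\beta$ is either a {\em chord}, meaning an edge $(z_\alpha,z_\beta)$ not on $Z$, or a walk $(z_\alpha,u,z_\beta)$ with $u\notin Z$. Its {\em size} $|J|=\ell(J)+((\alpha-\beta)\bmod r)$ is the length of the cycle formed by $J$ and the way back along $Z$. Jumps $(z_\alpha,u,z_{\alpha+1})$ have size $r+1$ and are called {\em delays}. All other jumps have size at most $r$. Jumps $(z_{r-1},u,z_2)$ are called {\em special}; their size is congruent to $-1$.

For a multiset $M$ of jumps, let $|M|$ be the sum of the sizes and $p(M)$ the product of the weights. A walk from $k$ to $z_\beta$ made of the jumps in $M$ and edges of $Z$ has weight $p(M)$ and length congruent to $\beta+|M|$. For $x\in\Zz_r$, let $F(x)$ be the maximum of $p(M)$ subject to $|M|\equiv x$, or $0$ if there is no such $M$. A multiset attaining $F(x)$ is {\em optimal} for $x$. Deleting jumps of total size congruent to $0$ does not decrease the weight. So the maximum is attained by a multiset whose sizes are zero-sum free.

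By Lemma~\ref{l:routes}, any nonempty walk from $k$ to $j$ can be replaced by one of congruent length and no smaller weight that consists of jumps, edges of $Z$, and a last edge $(z_\beta,j)$. By Lemma~\ref{l:pump}, it therefore suffices to show that
\begin{equation}\label{e:goal}
a^{(\omega+1)}_{k,j}\ge F(2-\beta)\,a_{z_\beta,j}\qquad\text{for all $j$ and $\beta$.}
\end{equation}
Call $x$ {\em early} if $a^{(\omega)}_{k,z_{2-x}}\ge F(x)$. Then~\eqref{e:goal} holds whenever $2-\beta$ is early.

\medskip\noindent{\em Step 2: removing delays.}
Call $M$ {\em reduced} if its sizes are zero-sum free and one of the following holds: it has at most one delay, or its delays are copies of a single delay $D=(z_\alpha,u,z_{\alpha+1})$ with $a_{u,u}\ge p(D)$. We claim that every $x$ with $F(x)>0$ has a reduced optimal multiset.

Choose an optimal $M$ with the fewest delays and then the fewest elements. Its sizes are zero-sum free. Its delays have equal weights by optimality, so we may take them to be copies of one $D=(z_\alpha,u,z_{\alpha+1})$. Suppose there are at least two. The route $(\alpha)$ from $u$ to $u$ has weight $p(D)$, so some other route has weight at least $p(D)$.
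\begin{itemize}
\item If that route is $(\beta)$ with $\beta\ne\alpha$, replace two copies of $D$ by $(z_\alpha,u,z_{\beta+1})$ and $(z_\beta,u,z_{\alpha+1})$.
\item If it is $(\alpha_0,\dots,\alpha_p)$ with $p\ge1$, replace one copy of $D$ by $(z_{\alpha_p},u,z_{\alpha_0+1})$ and the chords $(z_{\alpha_{i-1}},z_{\alpha_i+1})$, $1\le i\le p$.
\end{itemize}
Either replacement preserves $|M|$ modulo $r$, does not decrease the weight, and lowers the number of delays. Both are thus impossible. So the route is empty, and $a_{u,u}\ge p(D)$.

\medskip\noindent{\em Step 3: if $x$ is not early, then every reduced optimal multiset $M$ for $x$ consists of $r-1$ special jumps.}
Let $m\le r-1$ be the number of elements of $M$. Every jump of $M$ other than a delay has size at most $r-1$. If $M$ has $b\ge1$ delays, merge them into the single walk $(z_\alpha,u,\dots,u,z_{\alpha+1})$ with $b-1$ loops. We treat this walk as a jump of length $b+1$ and size $r+b\le b(r-1)+2$. Merging preserves $|M|$ modulo $r$ and does not decrease the weight.

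Now walk along $Z$ from $z_0$ towards $z_{r-1}$. On reaching the start of a jump, perform it and return along $Z$ to its start, but stop at the end of the last jump. If this walk has length at most $\omega$, then continuing along $Z$ shows that $x$ is early.

Suppose $m\le r-2$. The length is $0$ if $m=0$. If $m=1$, then $r\ge3$ and the length is at most $r+1\le\omega$. If $m\ge2$, then $r\ge4$ and the length is at most
\[
(r-1)+\big((m-1)(r-1)+2\big)+2\le(r-2)(r-1)+4\le\omega.
\]

Hence $m=r-1$. By Lemma~\ref{l:zs} all sizes are congruent, and by optimality all weights are equal. So $r-1$ copies of any $J\in M$ are again optimal. If $J$ is not a delay and starts at $z_\alpha$, where $0\le\alpha\le r-1$, these copies give a walk of length $\alpha+(r-2)|J|+\ell(J)\le\omega+1$. Equality requires $\alpha=r-1$, $\ell(J)=2$ and $|J|=r-1$, so that $J$ is special. Thus every element of $M$ is special or a delay.

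If $r\ge3$, these two kinds have incongruent sizes, and $r-1$ merged delays give a walk of length at most $2r-1\le\omega$. If $r=2$, a delay that is not special starts at $z_0$ and gives a walk of length $2=\omega$. So all elements of $M$ are special.

\medskip\noindent{\em Step 4: the last edge.}
By Steps 2 and 3, only $x\equiv-(r-1)\equiv1$ can fail to be early. Suppose it does fail. We must prove~\eqref{e:goal} for $\beta=1$, and we may assume $a_{z_1,j}>0$. There is a special jump $J=(z_{r-1},u,z_2)$ with $F(1)=p(J)^{r-1}$. The route $(1)$ from $u$ to $j$ has weight $a_{u,z_2}a_{z_1,j}$, and by Lemma~\ref{l:routes} some other route is at least as heavy.

Suppose that route is empty. Go from $k$ to $z_{r-1}$, go $r-2$ times around the cycle of $J$, and finish with $(z_{r-1},u,j)$. This walk has length $\omega+1$ and weight at least $F(1)a_{z_1,j}$, as required.

Otherwise the route is $(\alpha_0,\dots,\alpha_p)\ne(1)$. Let $M'$ consist of $r-2$ copies of $J$, the jump $J'=(z_{r-1},u,z_{\alpha_0+1})$, and the chords $(z_{\alpha_{i-1}},z_{\alpha_i+1})$, $1\le i\le p$. Then
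\[
|M'|\equiv2-\alpha_p\qquad\text{and}\qquad p(M')\,a_{z_{\alpha_p},j}\ge F(1)\,a_{z_1,j}.
\]
If $\alpha_p\ne1$, then $2-\alpha_p$ is early and~\eqref{e:goal} follows. If $\alpha_p=1$, then $M'$ is optimal for $1$, and $\alpha_0\ne1$, so $J'$ is not special. Thus $M'$ contains only $r-2$ special jumps, and at most one delay, namely $J'$. Deleting zero-sum parts of $M'$ leaves a reduced optimal multiset that contradicts Step 3. This completes the proof.\qed

\section{Proof of Schwarz's Bound}\label{s:schwarz}

We first apply Wielandt's bound to a single class. Here it matters that reducible matrices are allowed.

\begin{lemma}\label{l:class}
If $k\in N_c$ is critical, then $T_k\le d\wiel(r_c)+1$.
\end{lemma}
\begin{proof}
Let $Q=A_{c+1}\otimes\cdots\otimes A_{c+d-1}$, with $Q=I$ if $d=1$. On the disjoint union of $N_c$ and a copy of $N_{c+1}$, consider
\[
\tilde A=\begin{pmatrix}A_c\otimes Q&A_c\\0&0\end{pmatrix}
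=\begin{pmatrix}A_c\\0\end{pmatrix}\otimes\begin{pmatrix}Q&I\end{pmatrix}.
\]
Its maximum cycle mean is $1$, the node $k$ is critical in it, and $\rk(\tilde A)\le r_c$ by Lemma~\ref{l:product}. So $T_k(\tilde A)\le\wiel(r_c)+1$. The upper right block of $\tilde A^{\otimes(t+1)}$ is the block of $A^{\otimes(dt+1)}$ on $N_c\times N_{c+1}$, which contains all nonzero entries of row $k$. Taking $t=\wiel(r_c)$ gives the claim.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{t:rows}(iii)]
In case~(A), at most $d-1$ critical edges lead from $k$ to a class with $1\le r_c\le\rho-1$. By~\eqref{e:transfer} and Lemma~\ref{l:class}, $T_k\le d\wiel(\rho-1)+d\le d\wiel(\rho)$. In case~(B), at most $e$ critical edges lead from $k$ to a small class, so $T_k\le d\wiel(\rho)+1+e$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{t:csr}(iii) and (i)]
Let $H$ have girth $g$, so that $g\le d\rho$. We show that $\Theta(H)\le d\wiel(\rho)+e+\kappa$. If $g\le d(\rho-1)$, this follows from Proposition~\ref{p:kim}, since $(\rho-2)(\rho-1)+\rho=\wiel(\rho)$.

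Let $g=d\rho$, and let $Z$ be a cycle of $H$ of this length. By Lemma~\ref{l:cycle} we are in case~(B). Take $t\ge d\wiel(\rho)+e+\kappa$ and a long walk $W$ from $i$ to $j$ with $\ell(W)\equiv t\pmod g$; by padding, it suffices to consider such walks. Let $t_1<t_2$ be the first two positions of $W$ whose class is small. Then $t_2\le e+2$ if $e\le d-2$, and $t_2\le2d$ in any case. So $t_2\le e+\kappa$.

Use Lemma~\ref{l:routes} to replace the edge in position $t_1$. The new walk $W'$ has $p(W')\ge p(W)$ and $\ell(W')\equiv t\pmod g$, and at time $t_1$ it is at a node $l$ of $Z$. From $l$, a walk of $t_2-t_1-1$ edges along $Z$ leads to a small class. By~\eqref{e:transfer} and Lemma~\ref{l:class},
\[
T_l\le d\wiel(\rho)+t_2-t_1\le t-t_1.
\]
Lemma~\ref{l:pump} now gives $a^{(t)}_{i,j}\ge a^{(t_1)}_{i,l}\,a^{(t-t_1)}_{l,j}\ge p(W')\ge p(W)$. This proves~(iii), and (i) is the case $d=1$.
\end{proof}

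\section{On the Sharpness of the Bounds}\label{s:sharp}

In the examples below, to {\em stretch} a digraph is to replace each node $x$ by a path $x_1\to\dots\to x_d$ and each edge $(x,y)$ by $(x_d,y_1)$. The result is $d$-cyclic, with $x_c\in N_c$. All weights are $1$ unless stated otherwise.

\paragraph{The Wielandt and Schwarz bounds for critical rows.}
Let $r=d\rho+e$ with $\rho\ge2$. Take two cycles of lengths $d\rho$ and $d(\rho-1)$ that share a path of $d(\rho-1)-e$ nodes. This is a classical extremal digraph~\cite{Sch,SL}, with $r$ nodes and index of convergence $d\wiel(\rho)+e$.

Let $A$ be the matrix of its line digraph. Up to permuting rows and columns, $A$ is block diagonal with $r$ all-ones blocks, so its tropical and ordinary ranks are both $r$. Walks of length $t+1$ in the line digraph correspond to walks of length $t$ in the original one, so the index increases by one. Hence Main Theorem~\ref{t:rows}(i) and~(iii) are attained, as is Corollary~\ref{c:real}.

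\paragraph{The bounds for the weak CSR threshold.}
Let $1\le q<\rho$ be coprime. Take the cycle $1\to2\to\dots\to\rho\to1$ with the chord $(q,1)$, and add two nodes $s,s'$ and the edges $(s,q+1)$, $(s,s')$ and $(\rho,s')$. Rows $q,\rho,s$ and columns $1,q+1,s'$ form a block with exactly one zero in each row and column, which has tropical rank $2$. The remaining edges form a disjoint permutation block of order $\rho-2$. So the tropical rank is $\rho$.

The walks from $s$ to $s'$ have lengths $1$, $\rho-q+1$, and $\rho-q+1+a\rho+bq$ with $a\ge1$, $b\ge0$. Since $q(\rho-1)=a\rho+bq$ would force $q\mid a$, none has length
\[
\tau=\rho-q+1+q(\rho-1)=(\rho-2)q+\rho+1.
\]
However, there is one of length $\tau+q$ through the critical graph. Stretch this digraph, so that $g=dq$, and proceed according to $e$.
\begin{itemize}
\item If $e\le d-2$, delete $s_1,\dots,s_{d-e-1}$ and $s'_2,\dots,s'_d$. The tropical rank is $r=d\rho+e$. There is no walk from $s_{d-e}$ to $s'_1$ of length $t=e+(\tau-1)d+1=(\rho-2)g+r+1$.
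\item If $e=d-1$, add for $1\le c<d$ the edges $(s_c,s'_{c+1})$ of weight $2$ and $(s'_c,s_{c+1})$ of weight $\frac12$. The resulting $2\times2$ blocks have tropical rank $1$, so $r=d\rho+d-1$. The critical graph is unchanged. A walk from $s_1$ to $s'_d$ of length $t=(\tau+1)d-1=(\rho-2)g+r+d$ has $\tau$ edges of class $d$. It must therefore pass at some point from $s'_1$ to $s_d$ in $d-1$ steps, and so it has weight at most $\frac12$.
\end{itemize}
In both cases $t=(\rho-2)g+r+\kappa-1$, and the entry in question is less than $1$ in $A^{\otimes t}$ but at least $1$ in $CS^tR$. Hence Main Theorem~\ref{t:csr}(iv) is attained. The choice $q=\rho-1$ attains~(iii), and $d=1$ gives~(i) and~(ii).

These matrices can be made irreducible, with cyclicity $d$. Replace the zero row by $\varepsilon$ times a critical row of the same class, and then treat the zero column likewise. This preserves the tropical rank. For small $\varepsilon>0$ it also preserves the critical graph and the strict inequality above.

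\paragraph{The Dulmage-Mendelsohn and Kim bounds for critical rows.}
Consider the path $1\to2\to\dots\to9$ together with the edges
\[
(1,1),\quad(2,1),\quad(5,2),\quad(5,3),\quad(8,3),\quad(9,6).
\]
This digraph is primitive with girth $1$. Its cycles are $(1)$, $(1\,2)$, $(2\,3\,4\,5)$, $(3\,4\,5)$, $(3\,4\,5\,6\,7\,8)$ and $(6\,7\,8\,9)$. Exactly two sets of disjoint cycles cover all nodes, so the matrix is singular. The path has no shortcut, so $r=8$.

A closed walk through both $9$ and $1$ has length at least $16$. A closed walk through $9$ that avoids $1$ has as length either a multiple of $4$, or $10$ plus a sum of terms from $\{3,4,6\}$. Hence $a^{(15)}_{9,9}=0$, and
\[
T_9=16=(r-2)g+r+2.
\]
So the second bound of Theorem~\ref{t:known} is false for the tropical rank, even for primitive Boolean matrices. Stretching gives $r=9d-1$, $\rho=8$ and $g=d$, with no walk of length $16d-1$ from $9_1$ to $9_d$. The transient of row $9_1$ is then $16d=(\rho-2)g+r+\kappa$, which attains Main Theorem~\ref{t:rows}(iv).

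These last examples all have $g=d$. We have not determined whether $r+\kappa$ can be replaced by $r+1$ in Main Theorem~\ref{t:rows}(iv) under the additional hypothesis $g\ge2d$. For the weak CSR threshold, the preceding examples show that it cannot.

\end{document}
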